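\documentclass{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\newcommand{\FF}{\mathbb F}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Continuum many locally finite limit varieties of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A limit variety is a minimal non-finitely based variety. Kozhevnikov showed that limit varieties of groups form a continuum, but his varieties are neither locally finite nor explicit. Only countably many locally finite ones have been known, and the first explicit examples appeared very recently. To every odd prime $p$ and every uniformly recurrent infinite binary word we assign an explicit solvable group of exponent $8p$ that generates a limit variety. This yields continuum many locally finite limit varieties of groups.
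\end{abstract}

\maketitle

\section{Introduction and summary}

A variety of groups is \emph{finitely based} if finitely many identities define it, and \emph{non-finitely based} otherwise. Varieties of the second kind have been known since 1970 (see~\cite{Ol,VL} and the survey~\cite{GK}).

A minimal non-finitely based variety is called a \emph{limit variety}. By Zorn's lemma, all subvarieties of a variety are finitely based exactly when none of them is a limit variety. Newman~\cite{Ne} proved that there is a limit variety of $p$-groups for each prime $p$. Kozhevnikov~\cite{Ko} proved that there are continuum many limit varieties of groups; his varieties have large prime exponent and are neither locally finite nor solvable. Olshanskii asked for an explicit example~\cite[Problem~4.46a]{KN}. Gao and Zhou~\cite{GZ} have recently found one, which consists of $2$-groups, and an example of exponent $p^2$ for each odd prime $p$ is given in~\cite{Ex}. These results provide only countably many locally finite limit varieties. As far as we know, it has remained open whether there are uncountably many, and even whether there are infinitely many of the same exponent. We answer both questions affirmatively by an explicit construction.

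The construction starts from an \emph{oriented graph} $D$, that is, a directed graph without loops and without pairs of opposite arcs. Let $X\ne\varnothing$ be its vertex set and $E(D)$ the elementary abelian $2$-group with basis $X$. Let $N(D)$ be the group given by involutions $c$ and $e_{y,z}$ ($y\in X$, $z\in E(D)$), any two of which commute, except that
$$
[e_{y,z},e_{y,zx}]=c\quad\text{if } x=y \text{ or } x\to y.
$$
The group $E(D)$ acts on $N(D)$ by $e_{y,z}^{\,t}=e_{y,zt}$ and $c^t=c$. Put
$$
G(D)=\langle\, ye_{y,1}\mid y\in X\,\rangle\le E(D)\ltimes N(D).
$$
This group contains the central involution $c=(ye_{y,1})^4$. We fix an odd prime $p$ and put
$$
V(D)=\FF_pG(D)/(c+1),\qquad \Gamma(D)=G(D)\ltimes V(D).
$$
For an infinite word $\mathbf w=w_1w_2\cdots$ over $\{0,1\}$, let $P_{\mathbf w}$ be the path on the vertices $1,2,\dots$ in which $i\to i+1$ if $w_i=1$ and $i+1\to i$ if $w_i=0$. Let $\mathbf L_{\mathbf w}$ be the variety generated by $\Gamma(P_{\mathbf w})$. It has exponent $8p$ and derived length at most $4$, so it is locally finite. The word $\mathbf w$ is \emph{uniformly recurrent} if each of its finite factors occurs in all sufficiently long factors. The simplest example is $111\cdots$.

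Our main result is as follows.

\begin{theorem}\label{main}
If $\mathbf w$ is uniformly recurrent then $\mathbf L_{\mathbf w}$ is a limit variety of groups.
\end{theorem}

\begin{corollary}\label{continuum}
For each odd prime $p$ there are continuum many locally finite limit varieties of groups of exponent $8p$ and derived length at most $4$.
\end{corollary}

In particular, some solvable variety of exponent $24$ has no recursively enumerable basis of identities, although all its proper subvarieties are finitely based.

In outline, the proof resembles that for Gusev's limit variety of monoids~\cite{Gu}. There, short identities cannot change the shape of certain long words, while a few invariants of words show that any additional identity leads to a finitely based variety. Here the role of the shape is played by an oriented graph, which we recover from the values of two group words. Short identities cannot tell a long cycle from a path, while any additional identity bounds the length of paths.

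Several ideas are borrowed. The passage from varieties to irreducible linear groups goes back to Higman~\cite{Hi} and Olshanskii~\cite{Ol}. The groups $G(D)$ are akin to those in~\cite{VL,Br}. Uniformly recurrent words are a familiar source of minimal hereditary classes of graphs~\cite{OPZ}. Lemma~\ref{wqo} extends the tensor restriction theorem of Blatter, Draisma and Rupniewski~\cite{BDR}, over $\FF_2$, from vector spaces to free groups. Its proof follows the induction of~\cite{Dr,BDR}, with Lemma~\ref{absorb} in place of their embedding theorem.

There are six sections. Section~\ref{prelim} reduces the problem to linear $2$-groups. Sections~\ref{bounded} and~\ref{compare} show how to find one such group inside another. The graph of a group is introduced in Section~\ref{graph}, and Section~\ref{proof} contains the proofs of Theorem~\ref{main} and Corollary~\ref{continuum}.

\section{Preliminaries}\label{prelim}

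Modules are right modules, maps are composed from right to left, and $[g,h]=g^{-1}h^{-1}gh$. We write $G^2$ for the subgroup generated by the squares in $G$, and $\Delta$ for the augmentation ideal of $\FF_2G$. The free group on $x_1,\dots,x_m$ is denoted by $F_m$. The identities of a variety $\mathbf W$ in $n$ variables define the variety $\mathbf W^{(n)}$.

\begin{lemma}[\cite{Kr}]\label{kras}
The identities of any group with nilpotent derived subgroup have a finite basis.\qed
\end{lemma}

A \emph{quadratic form} on an $\FF_2$-space $M$ is a function $Q\colon M\to\FF_2$ whose \emph{polar form} $B(u,v)=Q(u+v)+Q(u)+Q(v)$ is bilinear. Linear forms are included. Suppose that an elementary abelian $2$-group $E$ acts on $M$ and preserves $Q$. Then $B(u\alpha,v)=B(u,v\alpha)$ for $\alpha\in\FF_2E$. Hence, for $z\in E$, the function $u\mapsto B(u,uz)$ is linear and $E$-invariant. For elements $g=zv$ and $h=z'v'$ of $E\ltimes M$ we have $g^2=v(1+z)$ and $[g,h]=v(1+z')+v'(1+z)$. Therefore
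\begin{align}
Q(g^2)&=B(v,vz),\label{f1}\\
Q([g,h])+B(g^2,h^2)&=B(v,vz')+B(v',v'z),\label{f2}\\
B(g^2,[g,h]t)&=B(v,v(1+z)(1+z')t)\qquad(t\in E).\label{f3}
\end{align}
An operator $1+z$ has square zero, so it at least halves the dimension of any submodule. Thus, for any finite $E$-module $M$ and $a\le k$,
\begin{equation}\label{halve}
M(1+z_1)\cdots(1+z_k)\ne0\ \Longrightarrow\ \dim M(1+z_1)\cdots(1+z_a)\ge2^{k-a}.
\end{equation}

A \emph{frame} $(G,K,c)$ consists of a finite $2$-group $G$, a central involution $c$ and a subgroup $K\ni c$ such that $G^2\le K$ and $K^2\le\langle c\rangle$. Then $M=K/\langle c\rangle$ is a $G/K$-module, and $k^2=c^{Q(k)}$ defines an invariant quadratic form on it. Its polar form is given by $[k,k']=c^{B(k,k')}$. We use the same letter for an element of $K$ and its image in $M$. Define functions $\phi$ and $\sigma$ with values in $\FF_2$ by
$$
g^4=c^{\phi(g)},\qquad [g,h]^2[g^2,h^2]=c^{\sigma(g,h)}\qquad(g,h\in G).
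$$
A frame is \emph{split} if $K$ has a complement in $G$. Let $\mathbf V$ be the variety generated by the groups of all split frames. It has exponent $8$, is locally finite, and contains every $G(D)$. All its subvarieties are finitely based by Lemma~\ref{kras}.

Let $\Bbbk$ be the algebraic closure of $\FF_p$. A \emph{linear group} will mean a finite subgroup $G\in\mathbf V$ of $\mathrm{GL}(V)$, where $V$ is a finite-dimensional $\Bbbk$-space. We put $\widehat G=G\ltimes V$. Homomorphisms into $G$ are regarded as representations. They are completely reducible, and a \emph{constituent} always means an irreducible one. For finite $D$ we view $G(D)$ as a linear group on $V(D)\otimes\Bbbk$. Then $\widehat{G(D)}$ and $\Gamma(D)$ generate the same variety.

An \emph{irreducible group} is a non-trivial irreducible linear group $G$. Its central involution is $c=-1$. The identities of $\mathbf V$ make $(G^2)^2$ central and of exponent dividing $2$. By Schur's lemma $(G,G^2\langle c\rangle,c)$ is a frame, which we call \emph{standard}. In all frames of linear groups we take $c=-1$. If $G$ is any linear group containing $-1$, the groups it induces on simple submodules are its \emph{components}. The groups $\widehat H$, where $H$ runs over the components, generate the same variety as $\widehat G$.

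For irreducible groups, write $G\preceq G'$ if some epimorphism $F_m\to G$ is a constituent of a homomorphism $F_m\to G'$. In this case $\widehat G$ is a section of $\widehat{G'}$. An infinite sequence $G_1,G_2,\dots$ is \emph{bad} if $G_i\preceq G_j$ for no $i<j$. We use the same term for other quasi-orders. Recall that if a quasi-order has no bad sequences then every infinite sequence has an infinite non-decreasing subsequence.

An irreducible group $G$ is \emph{$n$-locally in} a class $\mathcal D$ of finite oriented graphs if each constituent of each homomorphism $F_n\to G$ is a constituent of a homomorphism $F_n\to G(D)$ with $D\in\mathcal D$. Let $\mathcal P_{\mathbf w}$ be the set of finite initial segments of $P_{\mathbf w}$. The group $\Gamma(P_{\mathbf w})$ is the union of the chain of groups $\Gamma(D)$, $D\in\mathcal P_{\mathbf w}$, so these groups generate $\mathbf L_{\mathbf w}$.

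\begin{lemma}\label{local}
If $G$ is irreducible and $\widehat G\in\mathbf L_{\mathbf w}^{(n+1)}$ then $G$ is $n$-locally in $\mathcal P_{\mathbf w}$.
\end{lemma}

\begin{proof}
Let $H$ be the free group of rank $n$ in $\mathbf V$. Let $I\subseteq\FF_pH$ be the common annihilator of the modules $V(D)$, taken over all homomorphisms $H\to G(D)$ with $D\in\mathcal P_{\mathbf w}$. The eighth powers in $G\ltimes V$ are exactly the elements of $V$. Hence $\sum n_ff\in\FF_pH$ annihilates $V$ under all homomorphisms $H\to G$ if and only if $\widehat G$ satisfies
$$
\prod_f(f^{-1}x_{n+1}^8f)^{n_f}\approx1.
$$
The same applies to $\Gamma(D)$. So $I$ annihilates every constituent of a homomorphism $H\to G$. The algebra $\Bbbk H$ is semisimple, and $I\otimes\Bbbk$ is the common annihilator of the modules $V(D)\otimes\Bbbk$. Thus each such constituent occurs in one of them.
\end{proof}

\begin{lemma}\label{badseq}
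If $\mathbf W\subseteq\mathbf L_{\mathbf w}$ is non-finitely based then there is a bad sequence of irreducible groups $G_i$ with $\widehat{G_i}\in\mathbf W^{(i+5)}$.
\end{lemma}

\begin{proof}
The identities of $\mathbf W$ in $n$ variables form a subgroup of finite index in $F_n$. So $\mathbf W^{(n)}$ is finitely based and differs from $\mathbf W$. Let $v\approx1$ define $\mathbf V$, and let $v'$ be a copy of $v$ in new variables. The identities $v^p\approx1$ and $[v,v']\approx1$ hold in $\mathbf W$, and $\mathbf W\cap\mathbf V$ is finitely based. Hence, for large $n$, the variety $\mathbf W^{(n)}$ satisfies these two identities and $\mathbf W^{(n)}\cap\mathbf V\subseteq\mathbf W$.

For such $n$ the variety $\mathbf W^{(n)}$ is locally finite. It therefore contains a finite group $H\ltimes A\notin\mathbf W$, where $H\in\mathbf V$ and $A$ is an elementary abelian $p$-group. The group $H\ltimes(A\otimes\Bbbk)$ generates the same variety. It is a subdirect product of $H\in\mathbf W$ and the groups $\widehat G$, where $G$ is induced by $H$ on a simple summand. So some $\widehat G$ lies in $\mathbf W^{(n)}\setminus\mathbf W$. Here $G\ne1$, because abelian groups of $\mathbf W^{(1)}$ lie in $\mathbf W$. Now choose the groups $G_i$ one by one, each time taking $n\ge i+5$ so large that $\mathbf W^{(n)}$ contains none of the earlier groups $\widehat{G_j}$.
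\end{proof}

\section{Irreducible groups of bounded class}\label{bounded}

This section establishes the following fact.

\begin{proposition}\label{nilp}
There is no bad sequence of irreducible groups of bounded nilpotency class.
\end{proposition}

We need two lemmas on polynomial functors, and both will be used again in Section~\ref{compare}. A function from a group to an $\FF_2$-space has \emph{degree at most $d$} if its linear extension vanishes on $\Delta^{d+1}$. By the Leibniz rule, the degree of a product of $\FF_2$-valued functions is at most the sum of their degrees.

A \emph{functor} will mean a contravariant functor $A$ from free groups of finite rank to finite $\FF_2$-spaces. We write $\theta^*$ for $A(\theta)$, and $a\le b$ if $a=\theta^*b$ for some $\theta$. For $I\subseteq\{1,\dots,n\}$, let $\varepsilon_I$ be the endomorphism of $F_n$ that fixes $x_i$ for $i\in I$ and kills the other generators. Since $\varepsilon_I\varepsilon_J=\varepsilon_{I\cap J}$, we have $A(F_n)=\bigoplus_IA_I$, where $\varepsilon_J^*$ is the identity on $A_I$ if $I\subseteq J$ and is zero on $A_I$ otherwise. The functor has \emph{degree at most $d$} if always $A_I=0$ for $|I|>d$. This property passes to subfunctors and quotients, and a functor with this property is zero whenever $A(F_d)=0$.

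For example, let $\Pi_d(F)$ be the space of functions $F\times F\to\FF_2^3$ of degree at most $d$. Modulo $\Delta^{d+1}$, the algebra $\FF_2[F_n\times F_n]$ is spanned by products of at most $d$ elements of the form $(x_i,1)+1$ or $(1,x_i)+1$. So $\Pi_d$ is a functor of degree at most $d$. It also accommodates functions of one variable and functions with values in $\FF_2$.

We make $\Hom(F_m,G)$ a group by the rule $(\gamma\cdot\psi)(x_i)=\gamma(x_i)\psi(x_i)$.

\begin{lemma}\label{absorb}
Let $A$ have degree at most $d$, and put $s=|A(F_m)|^d$. Suppose that $y\in A(F_m)$, $a\in A(F_n)$ and $y\le a$. Then there is a set $\Sigma\subseteq\Hom(F_m,F_n)$ of size at most $s$ such that, for every $\psi\in\Hom(F_m,F_n)$, some $\gamma\in\Sigma$ satisfies $(\gamma\cdot\psi)^*a=y$.
\end{lemma}

\begin{proof}
We first show that the function $\psi\mapsto\psi^*a$ has degree at most $d$. Given $\psi_0,\dots,\psi_d$, let $F$ be the free product of $d+1$ copies of $F_m$, and let $\Psi\colon F\to F_n$ be $\psi_j$ on the $j$th copy. Let $\delta\colon F_m\to F$ send each generator to the product of its copies. For $S\subseteq\{0,\dots,d\}$, let $\tau_S$ be the retraction of $F$ onto the copies indexed by $S$. Then $\prod_{j\in S}\psi_j=\Psi\tau_S\delta$. A set of at most $d$ generators misses some copy, so $\sum_S\tau_S^*=0$ on each $A_I$. This gives the claim.

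It follows that the indicator function $h$ of $\{\psi\mid\psi^*a=y\}$ is a non-zero function of exact degree $k\le d\dim A(F_m)$. Choose $\alpha=(\psi_1+1)\cdots(\psi_k+1)$ with $h(\alpha)=1$. Then $h(\alpha\psi)=1$ for every $\psi$, because $\alpha(\psi+1)\in\Delta^{k+1}$. Take the support of $\alpha$ as $\Sigma$.
\end{proof}

\begin{lemma}\label{wqo}
If $A$ has finite degree then there is no bad sequence $a_i\in A(F_{n_i})$.
\end{lemma}

\begin{proof}
We consider $A=A'\oplus A''$ with $A'$ of degree at most $d$ and $A''$ of degree at most $d-1$. We use induction on $d$ and, for fixed $d$, on $\dim A'(F_d)$. The zero functor is trivial to handle, so we may assume that $A'\ne0$. Choose a non-zero subfunctor $S\subseteq A'$ with $\dim S(F_d)$ least. Then $S$ has no proper non-zero subfunctors.

Suppose that $(a_i)$ is bad. The induction hypothesis applies to $A/S$, so we may assume that $a_1\le a_i$ modulo $S$ for all $i$. Put $m=n_1$. Passing to a subsequence again, we may assume that $T=\{y\in A(F_m)\mid y\le a_i\}$ is the same set for all $i\ge2$. Then
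\begin{equation}\label{T}
a_1\in T+S(F_m),\qquad a_1\notin T.
\end{equation}
Put $u=ms|T|$, with $s$ as in Lemma~\ref{absorb}. For $i\ge2$ choose $\beta_i\colon F_u\to F_{n_i}$ through which all members of the sets $\Sigma$ for $a_i$ and $y\in T$ factor. Let $b_i\in A(F_u*F_{n_i})$ be the pullback of $a_i$ along $(\beta_i,\mathrm{id})$. Then for all $y\in T$ and $\psi\colon F_m\to F_{n_i}$ there is $\gamma\colon F_m\to F_u$ with $(\gamma\cdot\psi)^*b_i=y$.

The retraction $r\colon F_u*F\to F$ embeds $A$ as a direct summand in the functor $F\mapsto A(F_u*F)$. The complement is the kernel of restriction to $F$. It is the sum of those $A_I$ for which $I$ involves a generator of $F_u$, so it has degree at most $d-1$. Hence the induction hypothesis applies to $F\mapsto A(F_u*F)/r^*S(F)$. We obtain $2\le i<j$, $\theta\colon F_{n_i}\to F_{n_j}$ and $v\in S(F_{n_i})$ such that
$$
(\mathrm{id}*\theta)^*b_j=b_i+r^*v.
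$$
Restriction to $F_{n_i}$ gives $\theta^*a_j=a_i+v$, so $v\ne0$. Given $y\in T$ and $\psi$, pull the displayed equality back along $\gamma\cdot\psi$, with $\gamma$ as above. We get $y+\psi^*v\le b_j\le a_j$, that is, $y+\psi^*v\in T$. The elements $\psi^*v$ span $S(F_m)$ by the minimality of $S$. Thus $T+S(F_m)\subseteq T$, contrary to~\eqref{T}.
\end{proof}

We also use the theorems of Jennings, Lazard and Quillen in the following form (see~\cite[Chapters~11 and~12]{DDMS} and~\cite{Qu}). For a finite $2$-group $G$, the subgroups $J_i=G\cap(1+\Delta^i)$ equal $\prod_{j2^k\ge i}\gamma_j(G)^{2^k}$ and have elementary abelian factors. List representatives of bases of all the factors $J_i/J_{i+1}$, in any order, as $g_1,\dots,g_n$. Give $g_j+1$ weight $i$ if $g_j$ comes from $J_i/J_{i+1}$. Then the products $(g_1+1)^{\beta_1}\cdots(g_n+1)^{\beta_n}$ with $\beta_j\in\{0,1\}$ and of total weight at least $i$ form a basis of $\Delta^i$, for each $i\ge0$.

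\begin{proof}[Proof of Proposition~\ref{nilp}]
Let $G\le\mathrm{GL}(V)$ be irreducible of class at most $s$. Then $J_{4s+1}=1$. Since $G$ is a $2$-group, $V$ is induced from a linear character $\xi$ of a subgroup $H$, and $|H:\ker\xi|\le8$. Choose the bases above compatibly with the images of $\ker\xi\cap J_i$ and $H\cap J_i$. List first the representatives from $\ker\xi$, then the at most three further representatives from $H$, and then the rest.

For $\alpha_j\in\{0,1\}$, the exponent $\alpha_j$ is the coefficient of $g_j+1$ in the expansion of $g=g_1^{\alpha_1}\cdots g_n^{\alpha_n}$. So every $g\in G$ has a unique such expression, and $\alpha_j(g)$ has degree at most $4s$. The products of the representatives outside $H$ form a right transversal $T$ of $H$. The space $V$ has a basis $vt$, $t\in T$, where $vh=\xi(h)v$ for $h\in H$. If $\ell$ is the sum of the coordinates in this basis then
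$$
\ell(vg)=\zeta_1^{a_1(g)}\zeta_2^{a_2(g)}\zeta_3^{a_3(g)}.
$$
Here $\zeta_1,\zeta_2,\zeta_3$ are eighth roots of unity, and $(a_1,a_2,a_3)\colon G\to\{0,1\}^3=\FF_2^3$ has degree at most $4s$.

In a sequence of such groups $G_i$ we may assume that the roots of unity do not depend on $i$. Choose epimorphisms $\rho_i\colon F_{n_i}\to G_i$ and apply Lemma~\ref{wqo} to $\Pi_{4s}$. We get $i<j$ and $\theta$ such that $\rho_i$ and $\rho_j\theta$ have a common non-zero matrix coefficient. The spaces of matrix coefficients of inequivalent irreducible representations are independent. So $\rho_i$ is a constituent of $\rho_j\theta$, and $G_i\preceq G_j$.
\end{proof}

\section{Comparison of irreducible groups}\label{compare}

Fix $0\le a\le m$ and put
$$
F=F_m,\quad L=F^2\langle x_{a+1},\dots,x_m\rangle,\quad E=F/L,\quad R=\FF_2E,\quad \nu=\sum_{z\in E}z.
$$
Write $\bar f$ for $fL$. Then $\nu=(1+\bar x_1)\cdots(1+\bar x_a)$, and every non-zero ideal of $R$ contains $\nu$. Let $e_1,\dots,e_m$ be the basis of $R^m$. Define $\partial\colon F\to R^m$ by $\partial x_i=e_i$ and $\partial(fg)=(\partial f)\bar g+\partial g$. The homomorphism $F\to E\ltimes R^m$, $f\mapsto\bar f\,\partial f$, is the Magnus map modulo $2$. Its kernel is $L^2$, so $\partial$ embeds the module $L/L^2$ in $R^m$.

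For a frame $(G,K,c)$, a homomorphism $\theta\colon F\to G$ is \emph{admissible} if $\theta(L)\le K$. It then makes $M$ an $R$-module. We put $q_\theta(l)=Q(\theta(l))$ for $l\in L$. Let $r(\theta)$ be the rank of the bilinear form $B(u,v\nu)$ on $M$, that is, $r(\theta)=\dim(M/\rad B)\nu$.

We shall prove two propositions.

\begin{proposition}\label{embed}
For each $m$ there is a number $r_m$ with the following property. Let $G$ and $G'$ be irreducible groups with given frames. Let $\rho\colon F\to G$ and $\theta\colon F\to G'$ be admissible, with $\rho$ surjective. Suppose that $r(\theta)\ge r_m$ and that
$$
\phi(\rho f)=\phi(\theta f),\qquad \sigma(\rho f,\rho g)=\sigma(\theta f,\theta g)\qquad\text{for all }f,g\in F.
$$
Then $G\preceq G'$.
\end{proposition}

\begin{proposition}\label{zero}
There is no bad sequence of irreducible groups on which $\phi$ and $\sigma$ vanish identically.
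\end{proposition}

An $E$-invariant quadratic form is called \emph{plain} if its polar form satisfies $B(u,uz)=0$ for all $u$ and all $z\in E$. For an admissible $\theta$, put
$$
M_0=\{u\in M\mid B(u,\theta(l))=B(u,uz)=0\text{ for all }l\in L,\ z\in E\}.
$$
This is a submodule of codimension at most $C=(m+1)2^m$.

\begin{lemma}\label{twist}
Let $\theta$ be an admissible homomorphism to a linear group $G$, with $\dim M\nu\ge C+3$. Let $\rho$ be an irreducible representation of $F$ such that $\rho(l)^2=(-1)^{q_\theta(l)}$ for all $l\in L$. Then $\rho$ is a constituent of a homomorphism $F\to G$.
\end{lemma}

\begin{proof}
Multiplication by $\nu$ is injective on some $3$-dimensional subspace of $M_0$, and $Q$ has a non-trivial zero there. So there is an involution $b\in K$ with $b\in M_0$ and $b\nu\ne0$ in $M$. Its conjugates under $\theta(F)$ commute with each other and with $\theta(L)$. They generate an elementary abelian subgroup $A$, which is a free $R$-module on $b$.

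Choose a non-zero common eigenspace $W$ of $A$ whose character $\chi$ satisfies $\chi(b\nu)=-1$. The kernel of the map $A\to\{\pm1\}^E$, $u\mapsto(\chi(uz))_{z\in E}$, is a submodule that does not contain $b\nu$. Hence this map is bijective. It follows that the $E$-conjugates of $\chi$ are distinct, and that every character $R^m\to\{\pm1\}$ has the form $\chi\eta$ for a module homomorphism $\eta\colon R^m\to A$.

Let $\kappa$ be a constituent of $\theta|_L$ on $W$, and $\kappa'$ a constituent of $\rho|_L$. Squares act by the same scalars in both, so $L$ acts on $\Hom_\Bbbk(\kappa,\kappa')$ through $L/L^2$. A common eigenvector gives $\kappa'\cong\kappa\otimes\xi$ for a character $\xi\colon L\to\{\pm1\}$. Choose $\eta$ with $\xi=\chi\eta\partial$ on $L$, and put $\theta'(x_i)=\theta(x_i)\eta(e_i)$. Then $\theta'(f)=\theta(f)\eta(\partial f)$, so $\theta'|_L$ contains $\kappa'$ on $W$. The spaces $W\theta'(f)$, one for each coset of $L$, belong to distinct characters of $A$. Thus $\theta'$ contains the representation induced from $\kappa'$. The latter contains $\rho$ by Frobenius reciprocity.
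\end{proof}

\begin{lemma}\label{perturb}
Put $s=m+\binom m22^m$. Let $\theta$ be admissible with $r(\theta)>2C+2s$, and let $Q'$ be a plain form on $R^m$. Then there is a homomorphism $\theta'$, congruent to $\theta$ modulo $K$, such that $q_{\theta'}=q_\theta+Q'\partial$ on $L$.
\end{lemma}

\begin{proof}
Consider the following quadratic forms in $(u_1,\dots,u_m)\in M_0^m$:
\begin{equation}\label{gram}
Q(u_i)\quad(1\le i\le m),\qquad B(u_i,u_jz)\quad(i<j,\ z\in E).
\end{equation}
There are at most $s$ of them. The polar form of a non-trivial linear combination has a block $B(u,v\alpha)$ with $0\ne\alpha\in R$. Since $\nu\in\alpha R$, the rank of this block is at least the rank of $B(u,v\nu)$ on $M_0$, which exceeds $2s$. If the polar form of a quadratic form $q$ has rank $r$ then the mean of $(-1)^q$ is at most $2^{-r/2}$ in absolute value. By Fourier inversion, the forms~\eqref{gram} take any prescribed values simultaneously.

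A plain form on $R^m$ is determined by the values~\eqref{gram} at $u_i=e_i$, and $Q$ is plain on $M_0$. Hence $Q'=Q\eta$ for some module homomorphism $\eta\colon R^m\to M_0$. Put $\theta'(x_i)=\theta(x_i)u_i$, where $u_i\in K$ lifts $\eta(e_i)$. For $l\in L$ we have $\theta'(l)=\theta(l)+\eta(\partial l)$ in $M$, and the two summands are orthogonal.
\end{proof}

\begin{lemma}\label{extend}
If $G\in\mathbf V$ and $\theta\colon F\to G$ is admissible then $q_\theta=Q'\partial$ on $L$ for some invariant quadratic form $Q'$ on $R^m$.
\end{lemma}

\begin{proof}
First let $a=m$, so that $L=F^2$. If the frame is split, write $\theta(x_i)=z_iv_i$ with $z_i$ in the complement and $v_i\in K$. Then $Q'=Q\eta$ will do, where $\eta\colon R^m\to M$ sends $e_i$ to $v_i$. In general, since $\mathbf V$ is locally finite, there are finitely many homomorphisms $\theta_j$ from $F$ to groups of split frames with $\bigcap\ker\theta_j\le\ker\theta$. The restrictions of $\theta$ and of the $\theta_j$ to $L^2$ are homomorphisms to $\langle c\rangle\cong\FF_2$. So the restriction of $\theta$ is a sum of some of the others. Then $q_\theta$ is the sum of the corresponding $q_{\theta_j}$, and the claim follows.

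Now let $a$ be arbitrary. The function $q_\theta$ defines an invariant quadratic form $Q_0$, with polar form $B_0$, on
$$
\partial L=\partial(F_a^2)\oplus e_{a+1}R\oplus\dots\oplus e_mR.
$$
By the first case, its restriction to $\partial(F_a^2)$ extends to an invariant form $Q_1$ on $R^a$. For $j>a$, extend $u\mapsto B_0(u,e_j)$ from $\partial(F_a^2)$ to a linear form $b_j$ on $R^a$. For $u\in R^a$ and $w=\sum_{j>a}e_j\alpha_j$ put
$$
Q'(u+w)=Q_1(u)+Q_0(w)+\sum_{j>a}b_j(u\alpha_j).
$$
This is an invariant quadratic form that extends $Q_0$.
\end{proof}

\begin{lemma}\label{plain}
Let $Q$ be an invariant quadratic form on $R^m$, and let $q=Q\partial$ on $L$. Suppose that $q(f^2)=0$ and $q([f,g])=q(f^2g^2)$ for all $f,g\in F$. Then $q=Q'\partial$ on $L$ for some plain form $Q'$.
\end{lemma}

\begin{proof}
Put $\mu_Q(z,f)=B(\partial f,(\partial f)z)$ for $z\in E$ and $f\in F$. This is a homomorphism in $f$, and an invariant form is plain exactly when its function $\mu$ is zero. By~\eqref{f1} and~\eqref{f2}, the hypothesis says that $\mu_Q(\bar f,f)=0$ and $\mu_Q(\bar f,g)=\mu_Q(\bar g,f)$. So $\mu_Q$ is an alternating bilinear form on $E$.

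Let $\ell,\ell'\colon E\to\FF_2$ be homomorphisms. For $u\in R^m$ and $k\in\FF_2$, let $s_k(u)$ be the sum of the coefficients in $u$ of those $e_iz$ for which $\ell'(\bar x_i)=1$ and $\ell(z)=k$. An element $t\in E$ fixes $s_0$ and $s_1$ if $\ell(t)=0$, and swaps them otherwise. So the form $s_0s_1$ is invariant. Moreover, $(s_0+s_1)(\partial f)=\ell'(\bar f)$. It follows that $\mu_{s_0s_1}(z,f)=\ell(z)\ell'(\bar f)$, and that $(s_0s_1)\partial$ coincides on $L$ with the homomorphism $s_0\partial$.

Adding such forms, we get an invariant form $Q_1$ such that $\mu_{Q_1}=\mu_Q$ and $Q_1\partial$ is a homomorphism on $L$. By~\eqref{f1} this homomorphism vanishes on $F^2$, so it extends to a homomorphism $\chi\colon F\to\FF_2$. The linear form given by $Q_2(e_iz)=\chi(x_i)$ is plain, and $Q_2\partial=\chi$. Take $Q'=Q+Q_1+Q_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{embed}]
Put $r_m=2C+2s+3$, with $s$ as in Lemma~\ref{perturb}. We have
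$$
\phi(\theta f)=q_\theta(f^2),\qquad
\sigma(\theta f,\theta g)=q_\theta([f,g])+q_\theta(f^2g^2)+q_\theta(f^2)+q_\theta(g^2),
$$
and likewise for $\rho$. By Lemmas~\ref{extend} and~\ref{plain}, $q_\rho+q_\theta=Q'\partial$ for a plain form $Q'$. Lemma~\ref{perturb} gives $\theta'$ with $q_{\theta'}=q_\rho$ and with the same action on $M$. Since $\dim M\nu\ge r(\theta)$, Lemma~\ref{twist} applies to $\theta'$ and $\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{zero}]
Suppose that $(G_i)$ is such a sequence. We use standard frames and take $a=m$, so that all homomorphisms are admissible. Let $M_i$ be the module of $G_i$. Let $d_i,k_i\ge0$ be least such that $M_i\Delta^{d_i}\subseteq\rad B$ and $M_i\Delta^{k_i+1}=0$. The class of $G_i$ is at most $k_i+3$, so $k_i\to\infty$ by Proposition~\ref{nilp}. Choose epimorphisms $\rho_i\colon F_{n_i}\to G_i$.

\smallskip
\emph{Case} 1: the numbers $d_i$ are unbounded. Put $m=n_1$. If $d_i>m$ then some product of $d_i-1$ elements $1+g_j$ acts non-trivially on $M_i/\rad B$. Put $\theta(x_j)=g_j$ for $j\le m$. Then $r(\theta)\ge2^{d_i-1-m}$ by~\eqref{halve}. So $G_1\preceq G_i$ for large $d_i$ by Proposition~\ref{embed}, a contradiction.

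\smallskip
\emph{Case} 2: $d_i\le d$ for all $i$. Consider the maps $\tau(g)=g^2$ and $\delta_h(g)=[h,g]$ from $G_i$ to $M_i$, extended linearly. They satisfy
$$
\delta_h(gg')=\delta_h(g)g'+\delta_h(g'),\qquad \tau(gh)=\tau(g)+\tau(h)+\delta_h(g)h.
$$
So $\delta_h$ is a module homomorphism on $\Delta$, and $\tau(\alpha(h+1))=\delta_h(\alpha)h$ for $\alpha\in\Delta$. Hence $\tau(\Delta^{d+2})\subseteq M_i\Delta^d\subseteq\rad B$. Therefore the function
$$
b_i(f,g)=B(\rho_i(f)^2,\rho_i(g)^2)
$$
on $F_{n_i}\times F_{n_i}$ has degree at most $2d+2$. By Lemma~\ref{wqo} we may pass to a subsequence in which $b_1\le b_i$ for all $i$. Put $m=n_1$.

Call $\theta\in\Hom(F_m,G_i)$ \emph{suitable} if $B(\theta(f)^2,\theta(g)^2)=b_1(f,g)$ for all $f,g$. By Lemma~\ref{absorb}, the proportion of suitable $\theta$ is bounded below by a positive number independent of $i$. Since $\phi=0$, we have $Q(g_1^2\cdots g_n^2)=\sum_{j<l}B(g_j^2,g_l^2)$. So $q_\theta=q_{\rho_1}$ for suitable $\theta$.

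Let $k=k_i>m$. Choose $u\in M_i$ and a linear form $\ell$ such that
$$
\omega(g_1,\dots,g_k)=\ell\bigl(u(1+g_1)\cdots(1+g_k)\bigr)
$$
is not identically zero. As $M_i\Delta^{k+1}=0$, this is an alternating $k$-linear form on $G_i/G_i^2$. The radical of a non-zero alternating $j$-linear form has codimension at least $j$. Substitute $\theta(x_1),\dots,\theta(x_m)$ one after another into $\omega$. The proportion of $\theta$ for which the result is the zero form is at most $\sum_{j=k-m+1}^k2^{-j}<2^{m-k}$. All other $\theta$ satisfy $\dim M_i\nu\ge2^{k-m}$ by~\eqref{halve}. For large $i$ one of them is suitable, and Lemma~\ref{twist} gives $G_1\preceq G_i$. This is again a contradiction.
\end{proof}

\section{The graph of an irreducible group}\label{graph}

Let $G$ be an irreducible group or a finite group $G(D)$. For $g,h\in G$ put
$$
\lambda(g,h)=
\begin{cases}
\phi(g)\sigma(g,h)&\text{if }\phi(h)=0,\\
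\phi(g)(1+\sigma(g,gh))&\text{if }\phi(h)=1.
\end{cases}
$$
Write $g\sim h$ if $\lambda(g,h)=\lambda(h,g)=1$. We call $G$ \emph{graphic} if it has an element of order $8$ and a frame $(G,K,c)$ such that, with $\pi\colon G\to E=G/K$ the natural map:
\begin{itemize}
\item[(G1)] $\lambda(g,h)$ depends only on $\pi g$ and $\pi h$, and is a homomorphism in $h$;
\item[(G2)] $\phi(g)=\lambda(g,g)$ and $\sigma(g,h)=\lambda(g,h)+\lambda(h,g)$;
\item[(G3)] $g\sim h$ if and only if $\phi(g)=1$ and $\pi g=\pi h$;
\item[(G4)] $B(g^2,[g,h]^t)=\lambda(t,g)+\lambda(tg,g)+\lambda(th,g)+\lambda(tgh,g)$.
\end{itemize}
The subgroup $K$ is unique by (G3). We regard $\lambda$ as a function on $E\times E$. The oriented graph $D(G)$ has vertex set $X=\{\pi g\mid\phi(g)=1\}$, with $x\to y$ if $x\ne y$ and $\lambda(x,y)=1$. Note that $\lambda(z,\cdot)=0$ for $z\notin X$.

A graph \emph{embeds} in another if it is isomorphic to an induced subgraph. It is \emph{acyclic} if it has no directed cycles. The next proposition shows that the graph is essentially the only obstacle to the relation $\preceq$.

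\begin{proposition}\label{graphs}
Let $G$ be an irreducible graphic group with $D(G)$ acyclic. Then there is $n$ such that $G\preceq G'$ for every irreducible graphic group $G'$ with the following properties: $D(G)$ embeds in $D(G')$, the graph $D(G')$ has no directed cycles of length at most $n$, and the group $E'=G'/K'$ has rank at least $n$.
\end{proposition}

\begin{proof}
Let $a$ be the rank of $E$. Choose an epimorphism $\rho\colon F_m\to G$ that maps $x_1,\dots,x_a$ to a basis modulo $K$ and the other generators into $K$. Choose $k$ with $2^k\ge r_m$, and put $n=a+k+4$. Identify $X$ with a subset of the vertex set $X'$ of $D(G')$.

On a set of vertices that induces an acyclic graph, the matrix $(\lambda(x,y))$ is unitriangular in a suitable order. Hence any $n$ or fewer elements of $X'$ are independent in $E'$. For the same reason $X$ is independent in both groups, and
$$
E=\langle X\rangle\times E_0,\qquad E'=\langle X\rangle\times E_0',
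$$
where $E_0$ and $E_0'$ are the common kernels of the maps $\lambda(x,\cdot)$, $x\in X$.

Take a subgroup of $E'$ of rank $n-1$ that contains $X$. The vertices in it are independent. So it has a homomorphism to $\FF_2$ that is $0$ on $X$ and $1$ on all its other vertices. Inside the kernel we find a subgroup $Y=\langle X\rangle\times W$ of rank $a+k+2$, with $W\le E_0'$ and $Y\cap X'=X$. Let $\iota\colon E\to Y$ be an embedding that fixes $X$ and maps $E_0$ into $W$. It preserves $\lambda$. Choose $\theta\colon F_m\to G'$ with $\pi'\theta=\iota\pi\rho$. Both $\rho$ and $\theta$ are admissible, and they give the same values of $\phi$ and $\sigma$ by (G2).

It remains to estimate $r(\theta)$. Write $Y=\iota E\times\langle w_1,\dots,w_k,w,w'\rangle$, where the listed elements lie in $W$. Let $y$ be a vertex of $D(G)$ with no incoming arcs. Choose $g,h\in G'$ with $\pi'g=yw$ and $\pi'h=w'$. Summing (G4) over $t\in\iota E\times\langle w_1,\dots,w_k\rangle$, we get
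$$
B\bigl(g^2,[g,h]\,\nu(1+w_1)\cdots(1+w_k)\bigr)=\sum_{t\in Y}\lambda(t,yw)=\sum_{x\in X}\lambda(x,y)=1.
$$
Now~\eqref{halve}, applied modulo $\rad B$, gives $r(\theta)\ge2^k$. Proposition~\ref{embed} completes the proof.
\end{proof}

The following lemma supplies graphic groups and identifies their graphs.

\begin{lemma}\label{graphic}
\begin{itemize}
\item[\textup{(i)}] For finite $D$, the group $G(D)$ is graphic, with $E=E(D)$ and graph $D$.
\item[\textup{(ii)}] Let homomorphisms $\theta\colon F_n\to G$ and $\theta'\colon F_n\to G'$ to graphic groups have a common constituent. Then the vertices in $\pi\theta(F_n)$ and the vertices in $\pi'\theta'(F_n)$ induce isomorphic graphs.
\item[\textup{(iii)}] Let an irreducible group $G$ be $5$-locally in some class. Then either $\phi$ and $\sigma$ vanish on $G$, or $G$ is graphic.
\item[\textup{(iv)}] Let $D$ be finite and let $H\le G(D)$ have an element of order $8$. Then each component of $H$ is graphic, and its graph is the one induced in $D$ by the vertices in $\pi H$.
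\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $K=G(D)\cap N(D)$. For $t\in E(D)$, define a homomorphism $\lambda_D(t,\cdot)$ from $E(D)$ to $\FF_2$ as follows: for $y\in X$ we have $\lambda_D(t,y)=1$ exactly when $t\in X$ and either $t=y$ or $t\to y$. If $zv\in G(D)$ with $z\in E(D)$ and $v\in N(D)$ then
$$
B(v,vt)=\lambda_D(t,z).
$$
Indeed, both sides are homomorphisms in $zv$, and they agree on the generators $ye_{y,1}$. Now~\eqref{f1}--\eqref{f3} give (G2) and (G4) with $\lambda_D$ in place of $\lambda$. In particular, $\phi(g)=1$ exactly when $\pi g\in X$. A product of two elements of $X$ is not in $X$, so the definition of $\lambda$ yields $\lambda(g,h)=\lambda_D(\pi g,\pi h)$. This gives (G1), and (G3) holds because $D$ has no opposite arcs.

(ii) Elements of $(F_n^2)^2$ act as scalars under both homomorphisms, and the common constituent makes these scalars equal. So $\phi$, $\sigma$, $\lambda$ and $\sim$ have the same pullbacks to $F_n$ along $\theta$ and $\theta'$. By (G3), these pullbacks determine the two graphs.

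(iii) Take any $\theta\colon F_5\to G$ and any of its constituents. This constituent occurs in some $\theta'\colon F_5\to G(D)$. As in (ii), the functions $\phi$, $\sigma$, $\lambda$ and the left side of (G4) have the same pullbacks along $\theta$ and $\theta'$. If $\phi=0$ on $G$ then $\lambda=0$ on $G$, and (G2) for $G(D)$ gives $\sigma=0$.

Otherwise fix $g_0$ with $\phi(g_0)=1$, and put $K=\{k\in G\mid g_0\sim g_0k\}$. We may choose $\theta$ so that its image contains $g_0$ and any four given elements. Then $\theta^{-1}(K)=\theta'^{-1}(N(D))$ by (G3) for $G(D)$. It follows that $K$ is a subgroup containing $G^2$, and that (G1)--(G4) hold, since each of these assertions involves at most four elements. In particular, $c=g_0^4\in K$. If $k\in K\cap\theta(F_5)$ then $k^2$ acts as $\pm1$ on each constituent of $\theta$. So $k^4=[k^2,g]=1$ for all $k\in K$ and $g\in G$. By Schur's lemma $K^2\le\langle c\rangle$.

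(iv) Homomorphisms from a free group to a component lift to $H$. So the component is $5$-locally in $\{D\}$, and it has an element of order $8$. Apply (iii), and then apply (ii) to an epimorphism onto $H$ and the induced epimorphism onto the component.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Lemmas~\ref{local} and~\ref{graphic}(ii) give the following statement.

\begin{lemma}\label{pieces}
If $G$ is an irreducible graphic group and $\widehat G\in\mathbf L_{\mathbf w}^{(n+1)}$ then every induced subgraph of $D(G)$ with at most $n$ vertices embeds in $P_{\mathbf w}$.\qed
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mathbf W$ be a non-finitely based subvariety of $\mathbf L_{\mathbf w}$. We show that $\mathbf W=\mathbf L_{\mathbf w}$. Take a bad sequence $(G_i)$ as in Lemma~\ref{badseq}. Its subsequences have the same properties. By Lemmas~\ref{local} and~\ref{graphic}(iii) and Proposition~\ref{zero}, we may assume that all $G_i$ are graphic. If $G_i/K_i$ has rank $a_i$ then $\Delta^{a_i+1}$ annihilates $K_i/\langle c\rangle$, so $G_i$ has class at most $a_i+3$. Hence $a_i\to\infty$ by Proposition~\ref{nilp}. By Lemma~\ref{pieces}, the induced subgraphs of $D_i=D(G_i)$ with at most $i$ vertices embed in $P_{\mathbf w}$. In particular, $D_i$ has no directed cycles of length at most $i$.

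Suppose that the connected components of the graphs $D_i$ have bounded size. Then almost all $D_i$ are acyclic, and only finitely many connected graphs occur as their connected components. Apply Dickson's lemma to the multiplicities of these graphs. We find an acyclic $D_i$ that embeds in infinitely many $D_j$. Proposition~\ref{graphs} gives $G_i\preceq G_j$ for some $j>i$, a contradiction.

So the graphs $D_i$ contain arbitrarily large connected induced subgraphs with at most $i$ vertices. These are copies of segments of $P_{\mathbf w}$. By uniform recurrence, each $D\in\mathcal P_{\mathbf w}$ embeds in infinitely many $D_i$. Let $H$ be a component of $G(D)$. By Lemma~\ref{graphic}(iv) and Proposition~\ref{graphs}, $H\preceq G_i$ for infinitely many $i$. So $\widehat H\in\mathbf W^{(n)}$ for all $n$, that is, $\widehat H\in\mathbf W$. Hence $\Gamma(D)\in\mathbf W$ for every $D\in\mathcal P_{\mathbf w}$, and $\mathbf W=\mathbf L_{\mathbf w}$. Thus all proper subvarieties of $\mathbf L_{\mathbf w}$ are finitely based.

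We now show that $\mathbf L_{\mathbf w}\ne\mathbf L_{\mathbf w}^{(n)}$ for each $n$. Choose $l>2n+2$ such that $w_{l+i}=w_i$ for $i\le n$. Let $Z$ be the cycle obtained from the segment $1,\dots,l+1$ of $P_{\mathbf w}$ by identifying its ends. An induced subgraph of $Z$ with at most $n+1$ vertices is a disjoint union of copies of segments of $P_{\mathbf w}$. It embeds in $P_{\mathbf w}$, since every factor of $\mathbf w$ occurs infinitely often.

Any $n$ elements of $\Gamma(Z)$ lie in a subgroup $H\ltimes V(Z)$, where $H\le G(Z)$ has $n+1$ generators, one of them of order $8$. The vertices of $Z$ are independent in $E(Z)$, so $\pi H$ contains at most $n+1$ of them. By Lemma~\ref{graphic}(iv), each component $H'$ of $H$ is graphic, and its graph embeds in $P_{\mathbf w}$. Proposition~\ref{graphs} gives $H'\preceq G'$, where $G'$ is a component of $G(D)$ for a sufficiently long $D\in\mathcal P_{\mathbf w}$. So $\widehat H\in\mathbf L_{\mathbf w}$, and therefore $\Gamma(Z)\in\mathbf L_{\mathbf w}^{(n)}$.

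On the other hand, a component of $G(Z)$ has graph $Z$, which does not embed in a path. So $\Gamma(Z)\notin\mathbf L_{\mathbf w}$ by Lemma~\ref{pieces}. Hence $\mathbf L_{\mathbf w}$ is non-finitely based.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{continuum}]
For an irrational $\alpha\in(0,1/2)$, let $\mathbf w(\alpha)$ be the Sturmian word with $w_i=\lfloor(i+1)\alpha\rfloor-\lfloor i\alpha\rfloor$. It is uniformly recurrent~\cite[Chapter~2]{Lo}, so $\mathbf L_{\mathbf w(\alpha)}$ is a limit variety. The number of ones in a factor of length $n$ differs from $n\alpha$ by less than $1$.

Suppose that $\mathbf L_{\mathbf w(\alpha)}=\mathbf L_{\mathbf w(\beta)}$. By Lemmas~\ref{graphic}(iv) and~\ref{pieces}, the initial segment of $P_{\mathbf w(\alpha)}$ with $n$ arcs embeds in $P_{\mathbf w(\beta)}$. Depending on the direction of the embedding, $|\alpha-\beta|<2/n$ or $|\alpha+\beta-1|<2/n$. The second inequality fails for large $n$. Hence $\alpha=\beta$.
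\end{proof}

\small
\begin{thebibliography}{99}
\bibitem{BDR}
A.Blatter, J.Draisma and F.Rupniewski, \emph{A tensor restriction theorem over finite fields}, arXiv:2211.12319.
\bibitem{Br}
R.M.Bryant, \emph{Some infinitely based varieties of groups}, J. Austral. Math. Soc., \textbf{16} (1973), 29--32.
\bibitem{DDMS}
J.D.Dixon, M.P.F.du Sautoy, A.Mann and D.Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge Univ. Press, 1999.
\bibitem{Dr}
J.Draisma, \emph{Topological Noetherianity of polynomial functors}, J. Amer. Math. Soc., \textbf{32} (2019), 691--707.
\bibitem{Ex}
\emph{Explicit limit varieties of groups of exponent $p^2$}, preprint (2026), arXiv:2612.11108.
\bibitem{GZ}
Z.Gao and Y.Zhou, \emph{An explicit construction of a limit variety of groups}, preprint (2026), arXiv:2610.17086.
\bibitem{GK}
C.K.Gupta and A.Krasilnikov, \emph{The finite basis question for varieties of groups---some recent results}, Illinois J. Math., \textbf{47} (2003), 273--283.
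\bibitem{Gu}
S.V.Gusev, \emph{A new example of a limit variety of monoids}, arXiv:1905.08437.
\bibitem{Hi}
G.Higman, \emph{The orders of relatively free groups}, Proc. Internat. Conf. Theory of Groups (Canberra, 1965), Gordon and Breach, 1967, 153--165.
\bibitem{KN}
E.I.Khukhro and V.D.Mazurov (eds.), \emph{Unsolved problems in group theory. The Kourovka Notebook}, No.~21, Novosibirsk, 2026, arXiv:1401.0300.
\bibitem{Ko}
P.A.Kozhevnikov, \emph{On nonfinitely based varieties of groups of large prime exponent}, Commun. Algebra, \textbf{40} (2012), 2628--2644.
\bibitem{Kr}
A.N.Krasil'nikov, \emph{The identities of a group with nilpotent commutator subgroup are finitely based}, Izv. Akad. Nauk SSSR Ser. Mat., \textbf{54} (1990), 1181--1195 [Russian; Engl. translation: Math. USSR-Izv., \textbf{37} (1991), 539--553].
\bibitem{Lo}
M.Lothaire, \emph{Algebraic combinatorics on words}, Cambridge Univ. Press, 2002.
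\bibitem{Ne}
M.F.Newman, \emph{Just non-finitely-based varieties of groups}, Bull. Austral. Math. Soc., \textbf{4} (1971), 343--348.
\bibitem{Ol}
A.Yu.Olshanskii, \emph{On the problem of a finite basis of identities in groups}, Math. USSR-Izv., \textbf{4} (1970), 381--389.
\bibitem{OPZ}
D.Oudrar, M.Pouzet and I.Zaguia, \emph{Minimal prime ages, words and permutation graphs}, preprint (2022).
\bibitem{Qu}
D.G.Quillen, \emph{On the associated graded ring of a group ring}, J. Algebra, \textbf{10} (1968), 411--418.
\bibitem{VL}
M.R.Vaughan-Lee, \emph{Uncountably many varieties of groups}, Bull. London Math. Soc., \textbf{2} (1970), 280--286.
\end{thebibliography}

\end{document}
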